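\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\II}{{\mathbb I}}
\def\Bcal{\mathcal B}
\def\Ecal{\mathcal E}
\def\Hcal{\mathcal H}
\def\Ncal{\mathcal N}
\def\Rcal{\mathcal R}
\def\Xcal{\mathcal X}
\def\hat{\widehat}
\def\epsilon{\varepsilon}
\def\argmin{\mathop{\rm argmin}}
\def\Ball{\Bcal_R(\ell_q(\Hcal_d))}

\begin{document}

\title{Minimax Rates in High Dimensional Additive Models:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the minimax rates found by Yuan and Zhou for approximately sparse additive models. The upper bound for least squares follows from a Gaussian integral and a random deletion of small components, with no empirical process theory. It needs neither a restricted eigenvalue condition nor bounded eigenfunctions. The lower bound follows from a counting argument and the Cauchy--Schwarz inequality. The same proofs identify the exact logarithmic factor in the rate, and correct the original lower bound at the low dimensional end of its stated range.
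\end{abstract}

\section{Introduction}

When a response depends on a very large number of covariates, additive models offer a compromise between linear and fully nonparametric regression. Their behavior under exact sparsity is well understood; see, e.g., Meier, van de Geer and B\"uhlmann (2009), Koltchinskii and Yuan (2010), and Raskutti, Wainwright and Yu (2012). The optimal rate under approximate sparsity is due to Yuan and Zhou (2016). Our purpose is to derive it by elementary means.

Suppose that we observe
\begin{equation}
\label{eq:model}
Y_i=f(X_i)+\epsilon_i,\qquad i=1,\ldots,n,
\end{equation}
where the $X_i$ have distribution $\Pi$ on $\Xcal^d$ for a compact $\Xcal\subset\RR$, the $\epsilon_i$ are $\Ncal(0,\sigma^2)$, and all these variables are independent. Let $\Hcal_1$ be a reproducing kernel Hilbert space (RKHS) on $\Xcal$, and let $\Hcal_d$ consist of the sums $g(x)=g_1(x_1)+\cdots+g_d(x_d)$ with $g_j\in\Hcal_1$. Fix $0<q<1$ and set
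$$
\|g\|_{\ell_q(\Hcal_d)}^q=\min\sum_{j=1}^d\|g_j\|_{\Hcal_1}^q,\qquad
\Ball=\left\{g\in\Hcal_d:\|g\|_{\ell_q(\Hcal_d)}^q\le R\right\}.
$$
The minimum is over the additive representations of $g$. It is attained, since any two of them differ componentwise by constants. We abbreviate the $L_2(\Pi)$ norm to $\|\cdot\|$ and write $\|g\|_n^2=n^{-1}\sum_i g^2(X_i)$. The rate obtained by Yuan and Zhou for estimating $f\in\Ball$ under the loss $\|\cdot\|^2$ is
$$
\Rcal(n,d)=\left(\frac{\log d}{n}\right)^{1-q/2}+n^{-\frac{2\alpha}{2\alpha+1}},
$$
where $\alpha$ is the smoothness index of $\Hcal_1$. The first term dominates in the sparse regime, and the second in the smooth regime.

Their upper bound treats the noise and the comparison of $\|\cdot\|_n$ with $\|\cdot\|$ separately. It uses entropy bounds, localized Gaussian and Rademacher complexities, symmetrization, contraction, peeling, Talagrand's inequality, and a norm comparison theorem of Koltchinskii and Yuan (2010). A restricted eigenvalue condition then reassembles the componentwise estimates. Their lower bound uses two Varshamov--Gilbert packings and Fano's lemma. We know of no other proof of this result. The later analysis of Tan and Zhang (2019), also based on entropy bounds, concerns a larger class and gives a slower rate in general.

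None of these tools is needed. We put the noise and both norms into one functional, and bound its supremum by integrating against a Gaussian density. This controls functions with few nonzero components. A function in the $\ell_q$ ball is the mean of a random function of that kind, with small variance at every point, and averaging finishes the proof. The $L_2$ norms of the individual components never appear, which is why no condition on the dependence among the covariates is required. For the lower bound, we count how many members of a product family can be close to a single estimate.

The ingredients have earlier sources. Gaussian integration of an exponential inequality is the method of mixtures; see de la Pe\~na, Klass and Lai (2004) and Abbasi-Yadkori, P\'al and Szepesv\'ari (2011). Seeger, Kakade and Foster (2008) bounded the resulting determinant by the eigenvalues of the kernel. The use of a negative quadratic term in place of localization is as in Liang, Rakhlin and Sridharan (2015). Random sparsification is Maurey's method (Pisier, 1981), and Barron, Huang, Li and Luo (2008) used unbiased random approximations to transfer risk bounds in much the same way as we do. Closest in spirit is Suzuki (2012), who showed that a Bayesian estimator based on sparse mixtures of Gaussian process priors needs no restricted eigenvalue condition in sparse additive models. Here the mixture is only a device for analyzing least squares under random design. Counting Hamming balls instead of constructing packings follows Duchi and Wainwright (2013), and second moments are a known substitute for Fano's lemma; see, e.g., Guntuboyina (2011).

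Section \ref{sec:prep} fixes notation for the kernel and states two lemmas, which are proved in the appendices. The theorems are stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}.

\section{Reproducing Kernel Hilbert Spaces}
\label{sec:prep}

\subsection{Kernel and RKHS}

We adopt the setting of Yuan and Zhou. The kernel $K$ of $\Hcal_1$ is normalized by $\sup_xK(x,x)=1$, so that $\|h\|_\infty\le\|h\|_{\Hcal_1}$ by the reproducing property. In particular, $\|g\|_\infty\le\|g\|_{\ell_q(\Hcal_d)}$. For each marginal $\Pi_j$ of $\Pi$, the kernel has an expansion
$$
K(x,x')=\sum_{k\ge1}\lambda_{jk}\varphi_{jk}(x)\varphi_{jk}(x'),\qquad \lambda_{j1}\ge\lambda_{j2}\ge\cdots,
$$
in which the $\varphi_{jk}$ are orthonormal in $L_2(\Pi_j)$ and the $\lambda_{jk}^{1/2}\varphi_{jk}$ form an orthonormal basis of $\Hcal_1$. Smoothness is expressed by the assumption that, for some $\alpha>1/2$ and $c_\lambda>1$,
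\begin{equation}
\label{eq:eig}
c_\lambda^{-1}k^{-2\alpha}\le\lambda_{jk}\le c_\lambda k^{-2\alpha}\qquad\mbox{for all }j,k.
\end{equation}
Throughout, we write
$$
\gamma=\frac1{2\alpha+1},\qquad L=\max\left\{1,\ \log\frac{d}{n^{q/2}}\right\}.
$$

\subsection{Complexity of RKHS}

Let $\xi_i=\epsilon_i/\sigma$. We measure the size of a class of functions by the supremum of
$$
T(g)=\sum_{i=1}^n\xi_ig(X_i)-n\|g\|_n^2+\frac n6\int\min\{g^2,1\}\,d\Pi.
$$
The first lemma concerns an arbitrary finite dictionary. Here $|\theta|$ is the Euclidean norm.

\begin{lemma}
\label{le:mix}
Let $u_1,\ldots,u_s\in L_2(\Pi)$ and $g_\theta=\sum_k\theta_ku_k$. Then
$$
\EE\exp\left\{\frac12\sup_{\theta\in\RR^s}\left[T(g_\theta)-\frac{|\theta|^2}2\right]\right\}
\le\prod_{k=1}^s\left(1+2n\|u_k\|^2\right)^{1/4}.
$$
\end{lemma}

Applied to rescaled eigenfunctions, it assigns a cost to each nonzero component of an additive function.

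\begin{lemma}
\label{le:cost}
Assume the upper bound in (\ref{eq:eig}). There is a constant $C_1$, depending only on $\alpha$ and $c_\lambda$, such that for every $t>0$, with probability at least $1-e^{-t}$,
\begin{equation}
\label{eq:cost}
T(g_1+\cdots+g_d)\le C_1\sum_{j:\,g_j\ne0}\left[L+\left(n\|g_j\|_{\Hcal_1}^2\right)^\gamma\right]+2n^{q/2}+2t
\end{equation}
simultaneously for all $g_1,\ldots,g_d\in\Hcal_1$, where $g_j$ acts on the $j$th coordinate.
\end{lemma}

\section{Main Results}
\label{sec:main}

Besides (\ref{eq:eig}), Yuan and Zhou assume that the eigenfunctions are uniformly bounded, that $c_0n^{q/2}\le d\le e^n$ for a universal constant $c_0>0$, and that
\begin{equation}
\label{eq:re}
\eta_q^{-1}\|g\|^2\le\sum_{j=1}^d\|g_j\|_{L_2(\Pi_j)}^2\le\eta_q\|g\|^2
\end{equation}
for every $g\in\Ball$, written in a representation that attains $\|g\|_{\ell_q(\Hcal_d)}$. Each of the theorems below uses only part of these assumptions. We state both in terms of
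$$
r=\left(\frac Ln\right)^{1-q/2}+n^{-\frac{2\alpha}{2\alpha+1}},
$$
and begin with the lower bound.

\begin{theorem}
\label{th:lower}
Assume the lower bound in (\ref{eq:eig}), the second inequality in (\ref{eq:re}), and $c_0n^{q/2}\le d\le e^n$. There is a constant $c>0$, depending only on $\sigma$, $\alpha$, $R^{1/q}$, $c_\lambda$, $\eta_q$ and $c_0$, such that under model (\ref{eq:model})
$$
\inf_{\tilde f}\sup_{f\in\Ball}\PP\left\{\|\tilde f-f\|^2\ge cr\right\}\ge1-e^{-nr/64},
$$
where the infimum is over all estimators.
\end{theorem}

Since $nr\ge n^\gamma$, this probability tends to one. The rate is attained by any constrained least squares estimator
$$
\hat f\in\argmin_{g\in\Ball}\sum_{i=1}^n\left[Y_i-g(X_i)\right]^2.
$$

\begin{theorem}
\label{th:upper}
Assume the upper bound in (\ref{eq:eig}) and $d\le e^n$. There is a constant $C$, depending only on $\alpha$ and $c_\lambda$, such that under model (\ref{eq:model}), for every $f\in\Ball$ and $t>0$, with probability at least $1-e^{-t}$,
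$$
\|\hat f-f\|^2+\|\hat f-f\|_n^2\le C\left(\sigma+R^{1/q}\right)^2\left(r+\frac tn\right).
$$
\end{theorem}

We now compare these statements with the original ones, referring to the version arXiv:1503.02817. For $2\le d\le e^n$ we have $r\le2\Rcal(n,d)$ and $n^{-1}\log d\le\Rcal(n,d)$. Taking $t=\beta\log d$ therefore bounds both losses by a constant times $(\beta+1)\Rcal(n,d)$, with probability at least $1-d^{-\beta}$, for every $\beta>0$. This is Theorem 2 of Yuan and Zhou in full.

Their Theorem 1 asserts a positive limiting probability with $\Rcal(n,d)$ in place of $r$. This follows from our Theorem \ref{th:lower} whenever $\Rcal(n,d)=O(r)$. That includes all $d\ge n$, where $r\ge\Rcal(n,d)/2$, and more generally $d\ge n^\nu$ for any fixed $\nu>q/2$. If $\alpha<1/q-1/2$, it includes every admissible $d$, because the smooth term then dominates for $d\le n$.

In the remaining cases the original assertion is false. Indeed, if $\Rcal(n,d)/r\to\infty$ along a subsequence, then Theorem \ref{th:upper} with $t=nr$ shows that $\sup_f\PP\{\|\hat f-f\|^2\ge c\Rcal(n,d)\}\to0$ along it, for every $c>0$. Such cases do occur. Let $\Pi$ be uniform on $[0,1]^d$, and let $K(x,x')$ be proportional to $\sum_{k\ge1}k^{-2\alpha}\cos(\pi kx)\cos(\pi kx')$, with $\alpha\ge1/q-1/2$ and $d=\lceil c_0n^{q/2}\rceil$. All the original assumptions hold, but $r$ is of order $n^{q/2-1}$, and $\Rcal(n,d)$ is larger by a factor of order $(\log n)^{1-q/2}$. Thus Theorem \ref{th:lower} gives the original lower bound in every case in which it is true. The need for $L$ in place of $\log d$ is familiar from linear models; see, e.g., Donoho and Johnstone (1994) and Wang, Paterlini, Gao and Yang (2011).

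\section{Proofs}
\label{sec:proof}

Note that $d\le e^n$ implies $1\le L\le n$.

\subsection{Lower bounds}

We first center the eigenfunctions. For $k=1,2,\ldots$ in turn, choose a unit vector $\psi_{jk}$ of $L_2(\Pi_j)$ in the span of $\varphi_{j1},\ldots,\varphi_{j,k+1}$ that is orthogonal to $1,\psi_{j1},\ldots,\psi_{j,k-1}$. By (\ref{eq:eig}),
\begin{equation}
\label{eq:span}
\|h\|_{\Hcal_1}\le c_\lambda^{1/2}(2k)^\alpha\|h\|_{L_2(\Pi_j)}\qquad\mbox{for }h\in{\rm span}\{\psi_{j1},\ldots,\psi_{jk}\}.
\end{equation}
Adding a constant to a centered function cannot decrease its $L_2$ norm, and (\ref{eq:re}) is invariant under scaling. Hence every finite sum $g=\sum\theta_{jk}\psi_{jk}(x_j)$ satisfies
\begin{equation}
\label{eq:sep}
\sum\theta_{jk}^2\le\eta_q\|g\|^2.
\end{equation}

Arrange $NM$ of the functions $\psi_{jk}(x_j)$ in $N$ rows of length $M$. Each $\omega\in\{1,\ldots,M\}^N$ selects one function from every row. Let $f_\omega$ be the sum of the selected functions with coefficients $\pm\delta$. Choose the signs successively so that each term has a nonpositive inner product with the sum of the preceding ones. Then $\|f_\omega\|^2\le N\delta^2$. We take
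$$
\delta=c_1\sqrt{\rho/n},\qquad c_1=\frac{\min\{R^{1/q},\sigma\}}{c_\lambda^{1/2}(2k_0)^\alpha}\le\frac\sigma4,\qquad k_0=\lceil16(1+c_0^{-1})\rceil,
$$
and choose $\rho$, $N$ and $M$ according to which term of $r$ is larger.

\begin{enumerate}
\item[(a)] If the first term is larger, let $\rho=L$, $N=\lfloor(n/L)^{q/2}\rfloor$ and $M=16\lceil d/n^{q/2}\rceil$. Since $NM\le k_0d$, we can use only functions $\psi_{jk}$ with $k\le k_0$. By (\ref{eq:span}) and the subadditivity of $x^q$, $\|f_\omega\|_{\ell_q(\Hcal_d)}\le c_\lambda^{1/2}(2k_0)^\alpha N^{1/q}\delta$.
\item[(b)] Otherwise, let $\rho=1$, $N=\lfloor n^\gamma\rfloor$ and $M=16$, and use $\psi_{11},\ldots,\psi_{1,16N}$. By (\ref{eq:span}), $\|f_\omega\|_{\ell_q(\Hcal_d)}\le c_\lambda^{1/2}(32N)^\alpha N^{1/2}\delta$.
\end{enumerate}
In both cases the last bound is at most $\min\{R^{1/q},\sigma\}$, so $f_\omega\in\Ball$ and $\|f_\omega\|_\infty\le\sigma$. In both cases we also have $M\ge16$, $\log M\ge\rho$ and $N\rho\ge nr/4$.

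Let $\PP_\omega$ be the law of the data when $f=f_\omega$, and let $\Lambda_\omega$ be its density with respect to the law $\PP_0$ for $f=0$. As $e^x\le1+2x$ on $[0,1]$,
\begin{equation}
\label{eq:second}
\EE_0\Lambda_\omega^2=\left(\int e^{f_\omega^2/\sigma^2}d\Pi\right)^n\le e^{2nN\delta^2/\sigma^2}\le e^{N\rho/8}\le M^{N/8}.
\end{equation}
Given an estimator $\tilde f$, let $\Ecal_\omega$ be the event that $\|\tilde f-f_\omega\|^2<N\delta^2/(4\eta_q)$. If both $\Ecal_\omega$ and $\Ecal_{\omega'}$ occur, then $\eta_q\|f_\omega-f_{\omega'}\|^2<N\delta^2$. Each row in which $\omega$ and $\omega'$ differ contributes $2\delta^2$ to the left side of (\ref{eq:sep}), so there are fewer than $N/2$ such rows. Therefore at most $2^NM^{N/2}\le M^{3N/4}$ of these events occur at once. By the Cauchy--Schwarz inequality and (\ref{eq:second}),
$$
\frac1{M^N}\sum_\omega\PP_\omega(\Ecal_\omega)=\EE_0\,\frac1{M^N}\sum_\omega\Lambda_\omega\II(\Ecal_\omega)
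\le\left(M^{N/8}M^{-N/4}\right)^{1/2}\le e^{-nr/64}.
$$
Since $N\delta^2\ge c_1^2r/4$, Theorem \ref{th:lower} follows with $c=c_1^2/(16\eta_q)$.\qed

\subsection{Upper bounds}

Fix a sample for which the conclusion of Lemma \ref{le:cost} holds.

\paragraph{Step 1. Rescaling the error.}
Let $\kappa=4\sigma+2R^{1/q}$ and $g=(\hat f-f)/\kappa$. Using minimal representations of $\hat f$ and $f$, put $g_j=(\hat f_j-f_j)/\kappa$ and $a_j=\|g_j\|_{\Hcal_1}$, and discard the indices with $a_j=0$. Then
$$
\|g\|_\infty\le\sum_ja_j\le1,\qquad\sum_ja_j^q\le2.
$$
The residual sum of squares of $\hat f$ is at most that of $f$, that is, $\kappa n\|g\|_n^2\le2\sigma\sum_i\xi_ig(X_i)$. Hence
\begin{equation}
\label{eq:basic}
\sum_{i=1}^n\xi_ig(X_i)\ge2n\|g\|_n^2.
\end{equation}

\paragraph{Step 2. Deleting small components at random.}
Set
$$
\tau=\sqrt{L/n},\qquad b_j=\max\{a_j,\tau\}\in[\tau,1],\qquad p_j=a_j/b_j.
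$$
Let $G=\sum_jB_jg_j/p_j$, where the $B_j$ are independent Bernoulli variables with means $p_j$, and write $\EE_B$ for expectation over them. The $j$th component of $G$ has RKHS norm $b_j$ with probability $p_j$, and vanishes otherwise. So when (\ref{eq:cost}) is applied to $G$, the sum on its right side has mean
$$
Q=\sum_jp_j\left[L+(nb_j^2)^\gamma\right].
$$
The same quantity controls the variance. At every point $\EE_BG=g$, and because $b_j=\tau$ whenever $p_j<1$,
$$
\EE_B(G-g)^2\le\sum_jp_j(1-p_j)b_j^2\le\tau^2\sum_jp_j\le Q/n.
$$
Also, $|g|\le1$ implies $g^2\le2\min\{G^2,1\}+2(G-g)^2$. Thus, at every point,
$$
\EE_BG^2\le g^2+Q/n,\qquad\EE_B\min\{G^2,1\}\ge g^2/2-Q/n.
$$
Inserting these bounds and (\ref{eq:basic}) in the definition of $T$, and then averaging (\ref{eq:cost}), we obtain
\begin{equation}
\label{eq:sandwich}
n\|g\|_n^2+\frac n{12}\|g\|^2-2Q\le\EE_BT(G)\le C_1Q+2n^{q/2}+2t.
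\end{equation}

\paragraph{Step 3. Adding up the costs.}
Observe that $nr=L\tau^{-q}+n^\gamma$. The functions $Lb^{-q}$ and $(nb^2)^\gamma b^{-q}$ are monotone in $b$. Each is at most $nr$ at $b=\tau$ and at $b=1$, and hence on all of $[\tau,1]$. (The two endpoints correspond to the sparse and smooth regimes.) Since $p_j\le p_j^q=a_j^qb_j^{-q}$, it follows that
$$
Q\le2nr\sum_ja_j^q\le4nr.
$$
As $n^{q/2}\le nr$, inequality (\ref{eq:sandwich}) now gives
$$
\|g\|_n^2+\frac1{12}\|g\|^2\le(4C_1+10)r+\frac{2t}n.
$$
Multiplying by $12\kappa^2$ proves Theorem \ref{th:upper}.\qed

\section*{Appendix A -- Proof of Lemma \ref{le:mix}}

Define $S(g)$ in the same way as $T(g)$, with $n/3$ in place of $n/6$. For a fixed $g$, integrating out the $\xi_i$ and using $e^{-x/2}\le1-\min\{x,1\}/3$ for $x\ge0$ gives
$$
\EE e^{S(g)}=\left(\int e^{-g^2/2}d\Pi\right)^n\exp\left\{\frac n3\int\min\{g^2,1\}\,d\Pi\right\}\le1.
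$$
Consequently, if $w$ is the standard normal density on $\RR^s$, then $W=\int e^{S(g_z)}w(z)\,dz$ satisfies $\EE W\le1$.

For any $g$ and $h$, at each point at least one of $|g+h|$ and $|g-h|$ is as large as $|g|$. Therefore
$$
\tfrac12\left[S(g+h)+S(g-h)\right]\ge T(g)-n\|h\|_n^2.
$$
Now pair the points $\theta+z$ and $\theta-z$ in the integral defining $W$. The arithmetic--geometric mean inequality shows that, for every $\theta$,
\begin{align*}
W&\ge\int e^{[S(g_{\theta+z})+S(g_{\theta-z})]/2}\sqrt{w(\theta+z)w(\theta-z)}\,dz\\
&\ge e^{T(g_\theta)-|\theta|^2/2}\int e^{-n\|g_z\|_n^2}w(z)\,dz
=e^{T(g_\theta)-|\theta|^2/2}D^{-1/2},
\end{align*}
where $D=\det(I+2\sum_iv_iv_i^\top)$ and $v_i=(u_1(X_i),\ldots,u_s(X_i))^\top$. By the Cauchy--Schwarz inequality, used twice, the expectation in the lemma is at most $\EE(W^{1/2}D^{1/4})\le(\EE D)^{1/4}$.

Let $\Sigma=\EE v_iv_i^\top$. For any fixed positive definite matrix $V$,
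$$
\EE\det(V+2v_iv_i^\top)=\det(V)\left[1+2\,{\rm tr}(V^{-1}\Sigma)\right]\le\det(V+2\Sigma),
$$
because the eigenvalues of $V^{-1}\Sigma$ are nonnegative. By independence, we may thus replace the matrices $v_iv_i^\top$ by $\Sigma$ one at a time. Hadamard's inequality then yields
$$
\EE D\le\det(I+2n\Sigma)\le\prod_{k=1}^s\left(1+2n\|u_k\|^2\right),
$$
as required.\qed

\section*{Appendix B -- Proof of Lemma \ref{le:cost}}

For $m\in\{0,1,2,\ldots\}^d$ with support $J=\{j:m_j>0\}$, let
$$
Z_m=\sup_{g_j\in\Hcal_1,\ j\in J}\Biggl[T\biggl(\sum_{j\in J}g_j\biggr)-\sum_{j\in J}nm_j^{-2\alpha}\|g_j\|_{\Hcal_1}^2\Biggr].
$$
Apply Lemma \ref{le:mix} to the functions $m_j^\alpha(2n)^{-1/2}\lambda_{jk}^{1/2}\varphi_{jk}(x_j)$ with $j\in J$ and $k\le k_1$. For this dictionary, $|\theta|^2/2$ is exactly the penalty in $Z_m$. As $k_1\to\infty$ the suprema increase to $Z_m$, since eigenfunction expansions converge in $\Hcal_1$ and hence uniformly. By monotone convergence and comparison of a decreasing series with an integral,
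$$
\log\EE e^{Z_m/2}\le\frac14\sum_{j\in J}\sum_{k\ge1}\log\left[1+c_\lambda(m_j/k)^{2\alpha}\right]\le A\sum_{j\in J}m_j,
$$
where $A=\frac14\int_0^\infty\log(1+c_\lambda x^{-2\alpha})\,dx$ is finite because $\alpha>1/2$. By Markov's inequality, the probability that
$$
\frac{Z_m}2\le t+n^{q/2}+\sum_{j\in J}\left[L+(A+1)m_j\right]
$$
fails for some $m$ is at most
$$
e^{-t-n^{q/2}}\sum_m\prod_{j:\,m_j>0}e^{-L-m_j}\le e^{-t-n^{q/2}}\left(1+e^{-L}\right)^d\le e^{-t},
$$
where the last step uses $de^{-L}\le n^{q/2}$. Suppose that it holds for all $m$. Given $g_1,\ldots,g_d$, take $m_j=\lceil(n\|g_j\|_{\Hcal_1}^2)^\gamma\rceil$. Then $J=\{j:g_j\ne0\}$ and the $j$th penalty term is at most $m_j$, so
$$
T(g_1+\cdots+g_d)\le Z_m+\sum_{j\in J}m_j\le2t+2n^{q/2}+\sum_{j\in J}\left[2L+(2A+3)m_j\right].
$$
Since $m_j\le L+(n\|g_j\|_{\Hcal_1}^2)^\gamma$, this is (\ref{eq:cost}) with $C_1=2A+5$.\qed

\section*{References}
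\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Abbasi-Yadkori, Y., P\'al, D. and Szepesv\'ari, C. (2011). Improved algorithms for linear stochastic bandits. {\it Advances in Neural Information Processing Systems} {\bf 24}.

Barron, A. R., Huang, C., Li, J. Q. and Luo, X. (2008). The MDL principle, penalized likelihoods, and statistical risk. In {\it Festschrift for Jorma Rissanen}. Tampere University Press.

de la Pe\~na, V. H., Klass, M. J. and Lai, T. L. (2004). Self-normalized processes: exponential inequalities, moment bounds and iterated logarithm laws. {\it Ann. Probab.} {\bf 32}.

Donoho, D. L. and Johnstone, I. M. (1994). Minimax risk over $\ell_p$-balls for $\ell_q$-error. {\it Probab. Theory Related Fields} {\bf 99}.

Duchi, J. C. and Wainwright, M. J. (2013). Distance-based and continuum Fano inequalities with applications to statistical estimation. arXiv:1311.2669.

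Guntuboyina, A. (2011). Lower bounds for the minimax risk using $f$-divergences, and applications. {\it IEEE Trans. Inform. Theory} {\bf 57}.

Koltchinskii, V. and Yuan, M. (2010). Sparsity in multiple kernel learning. {\it Ann. Statist.} {\bf 38}.

Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. {\it Conference on Learning Theory}.

Meier, L., van de Geer, S. and B\"uhlmann, P. (2009). High-dimensional additive modeling. {\it Ann. Statist.} {\bf 37}.

Pisier, G. (1981). Remarques sur un r\'esultat non publi\'e de B. Maurey. {\it S\'eminaire d'Analyse Fonctionnelle 1980--1981}, \'Ecole Polytechnique.

Raskutti, G., Wainwright, M. J. and Yu, B. (2012). Minimax-optimal rates for sparse additive models over kernel classes via convex programming. {\it J. Mach. Learn. Res.} {\bf 13}.

Seeger, M. W., Kakade, S. M. and Foster, D. P. (2008). Information consistency of nonparametric Gaussian process methods. {\it IEEE Trans. Inform. Theory} {\bf 54}.

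Suzuki, T. (2012). PAC-Bayesian bound for Gaussian process regression and multiple kernel additive model. {\it Conference on Learning Theory}.

Tan, Z. and Zhang, C.-H. (2019). Doubly penalized estimation in additive regression with high-dimensional data. {\it Ann. Statist.} {\bf 47}. Preprint version: arXiv:1704.07229.

Wang, Z., Paterlini, S., Gao, F. and Yang, Y. (2011). Adaptive minimax estimation over sparse $\ell_q$-hulls. arXiv:1108.1961.

Yuan, M. and Zhou, D.-X. (2016). Minimax optimal rates of estimation in high dimensional additive models. {\it Ann. Statist.} {\bf 44}, 2564--2593. Preprint version: arXiv:1503.02817.

\endgroup

\end{document}
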